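\documentclass[11pt,draftcls,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,bm,cite}
\newtheorem{proposition}{Proposition}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Yh}{\hat{\bm Y}}

\begin{document}

\title{An Elementary Proof of Gaussian Optimality for Distributed Compression in a Backhaul-Constrained Uplink}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study an uplink in which $N$ multi-antenna base stations (BSs) compress their observations of a Gaussian signal and send them to a central BS over a shared backhaul of capacity $\mathrm R$. The main theorem of del Coso and Simoens states that Gaussian test channels maximize the user's rate. We give a short, self-contained proof, valid for any number of BSs and antennas, any channel matrices and any input covariance. It rests on an explicit Gaussian vector that is correlated with the input but independent of everything the BSs observe. Beyond textbook inequalities, it needs one scalar change of variable and one integration by parts. No entropy power inequality, Fisher information, de Bruijn identity or time-sharing is used. The closed-form solution for two BSs and the per-BS update for $N>1$ then follow from Hadamard's inequality.
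\end{abstract}

\section{Introduction}

Joint decoding across base stations (BSs) turns inter-cell interference into useful signal, provided that the observations can reach a common decoder. Over a limited backhaul, they must first be compressed. Del Coso and Simoens \cite{DS} proposed Distributed Wyner-Ziv coding for this task. They posed its design as a maximization of the user's rate over test channels, one per cooperative BS.

Their main theorem \cite[Theorem 1]{DS}, on which the rest of the design depends, states that Gaussian test channels are optimal for a Gaussian input. The argument in \cite{DS} reduces it to an extremal property of the Gaussian distribution, which is asserted but not derived. Complete proofs have since followed two routes. \textit{i}) \textit{Entropy power}: Tian and Chen \cite{TC} use the entropy power inequality, and cover one cooperative BS. \textit{ii}) \textit{Fisher information}: Zhou, Xu, Yu and Chen \cite{ZXYC} adapt a technique of Ekrem and Ulukus \cite{EU}, and cover any number of BSs; see also \cite{EZCS}.

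The second route is the simplest complete one that we know of, and it has three substantial ingredients. The first is the matrix form of Stam's inequality between entropy and Fisher information. The second is an identity of de Bruijn type, which expresses the Fisher information matrix through estimation errors. These two settle the problem when compression indices and messages are decoded jointly. The third, a submodularity argument with time-sharing, carries the result over to a decoder that decompresses first, as in \cite{DS}.

This paper takes a direct route. For normalized observations $\bm Y_i=\bm G_i\bm X+\bm Z_i$, the Gaussian vector
\[
\bm S=\bm X-\sum_i\bm G_i^\dagger\bm Z_i
\]
is independent of the observations, and hence of their compressed versions. We integrate by parts against the coordinates of $\bm S$, one at a time. This bounds the user's rate by a covariance that can be read off by orthogonality, and takes the place of the first two ingredients. The unknown posterior density is never differentiated, so no regularity or rank conditions arise. The intermediate value theorem takes the place of the third ingredient.

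Several ideas are borrowed. The two inequalities of Proposition \ref{prop:vector}, and the matrices in them, are those of \cite{EU,ZXYC}; error covariances were used earlier in a similar way in \cite{WCW}. Proposition \ref{prop:scalar} is a variant of the scalar inequalities of Stam \cite{Stam} and Efroimovich \cite{Efr}. Efroimovich also deduced the vector case from the scalar one (see \cite{ALPC}). Our proof of Proposition \ref{prop:scalar} adapts the transport argument of Cordero-Erausquin \cite{CE}; the same change of variable underlies Rioul's proof of the entropy power inequality \cite{Rioul}. Finally, coarsening a test channel until a rate is matched is familiar from compress-and-forward relaying \cite[Appendix 16C]{EK}. Thus the theorems are known, and our contribution is the shorter derivation.

\textbf{Summary of Contributions.}
\begin{itemize}
\item Sec. \ref{sec:bounds} bounds, from first principles, the information carried by separately compressed observations of a Gaussian vector.
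\item Sec. \ref{sec:model} deduces the main theorem. Any feasible test channels can be replaced by Gaussian ones with the same user's rate and no larger backhaul rate. The whole proof consists of Sec. \ref{sec:bounds}, identity (\ref{eq:split}) and Appendix \ref{app:main}.
\item Sec. \ref{sec:two} and Sec. \ref{sec:many} recover the other two theorems of \cite{DS} from a single lemma, without Karush-Kuhn-Tucker conditions or majorization.
\end{itemize}

\textbf{Notation.} Logarithms are natural and $[a]^+=\max\{a,0\}$. We write $\E$ for expectation, $h$ for differential entropy, $I(\cdot\,;\cdot)$ for mutual information and $\dagger$ for the conjugate transpose. The list $(\bm Y_1,\ldots,\bm Y_N)$ is abbreviated to $\bm Y_{1:N}$, and $\bm Y_n^c$ is the same list without $\bm Y_n$. For jointly Gaussian vectors, $\bm R_{\bm X|\bm Y}$ is the conditional covariance. A \textit{test channel} $p(\Yh_i|\bm Y_i)$ produces $\Yh_i$ from $\bm Y_i$ and from private randomness, independent of everything else. Its output may lie in any standard Borel space.

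\section{Information Bounds for Compressed Sources}\label{sec:bounds}

We first treat one real coordinate of the source, and then add up the coordinates with the chain rule.

\subsection{Scalar Source}

\begin{proposition}\label{prop:scalar}
Let $x\sim\mathcal N(0,1)$ and $s\sim\mathcal N(0,c)$, $c>0$, be real. Let $W$ be any random variable such that $s$ is independent of the pair $(x-s/c,\,W)$. Then there is a function $g$ of $(x,W)$ with $\E[g^2]=1$ and
\begin{equation}
I(x;W)\le\log\E[gs].
\end{equation}
\end{proposition}

\begin{IEEEproof}
Put $m=x-s/c$. Given $W=w$, the variable $x$ is the sum of $m$ and an independent Gaussian, so it has a positive continuous density $p_w$. Let $\varphi$ and $F$ be the standard normal density and distribution function, and define
\[
T_w(a)=F^{-1}\Big(\int_{-\infty}^a p_w(u)\,du\Big),\qquad g=T_W(x).
\]
Then $g\sim\mathcal N(0,1)$, the map $T_w$ is increasing and continuously differentiable, and $p_w=\varphi(T_w)\,T_w'$. Since $\E[x^2]=\E[g^2]$, Jensen's inequality gives
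\[
I(x;W)=\E\Big[\log\frac{p_W(x)}{\varphi(x)}\Big]
=\E\Big[\log T_W'(x)+\frac{x^2-g^2}{2}\Big]\le\log\E[T_W'(x)].
\]
Now fix $(m,W)$ and apply Gaussian integration by parts,\footnote{For increasing, continuously differentiable $\psi$, no growth condition is needed. We have $\E[s\psi(s)]=\E[s\int_0^s\psi'(u)\,du]$. By Tonelli's theorem this equals $\int\psi'(u)\,\E[\,|s|\,\mathbf 1\{u\text{ lies between }0\text{ and }s\}]\,du$, and the inner expectation is $c$ times the density of $s$ at $u$. The average over $(m,W)$ exists because $\E|gs|\le\sqrt c$.} $\E[s\psi(s)]=c\,\E[\psi'(s)]$, to $\psi(s)=T_W(m+s/c)$. Averaging over $(m,W)$ yields $\E[gs]=\E[T_W'(x)]$.
\end{IEEEproof}

\subsection{Vector Source with Multiple Observations}

\begin{proposition}\label{prop:vector}
Let $\bm X,\bm Z_0,\ldots,\bm Z_N$ be independent $\mathcal{CN}(\bm 0,\bm I)$ vectors, and let $\bm Y_i=\bm G_i\bm X+\bm Z_i$ for fixed matrices $\bm G_i$. Let each $\Yh_i$ be obtained from $\bm Y_i$ through an arbitrary test channel. Then there are matrices $\bm 0\preceq\bm B_i\preceq\bm I$ such that
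\begin{align}
I(\bm Y_i;\Yh_i|\bm X)&\ge-\log\det(\bm I-\bm B_i),\qquad i=0,\ldots,N,\label{eq:cost}\\
I(\bm X;\Yh_{0:N})&\le\log\det\Big(\bm I+\sum_{i=0}^N\bm G_i^\dagger\bm B_i\bm G_i\Big).\label{eq:gain}
\end{align}
The value $+\infty$ is allowed in (\ref{eq:cost}).
\end{proposition}

\begin{IEEEproof}
Define $\bm V_i=\E[\bm Z_i|\bm X,\Yh_i]$ and $\bm B_i=\E[\bm V_i\bm V_i^\dagger]$. The error $\bm Z_i-\bm V_i$ has covariance $\bm I-\bm B_i$. The circular Gaussian maximizes entropy for a given covariance, so
\[
I(\bm Y_i;\Yh_i|\bm X)=h(\bm Z_i)-h(\bm Z_i|\bm X,\Yh_i)\ge h(\bm Z_i)-h(\bm Z_i-\bm V_i)\ge-\log\det(\bm I-\bm B_i).
\]
This is (\ref{eq:cost}). To prove (\ref{eq:gain}), let $\bm S=\bm X-\sum_i\bm G_i^\dagger\bm Z_i$, and note that
\begin{equation}\label{eq:orth}
\E[\bm S\bm X^\dagger]=\bm I,\qquad \E[\bm S\bm Y_i^\dagger]=\bm G_i^\dagger-\bm G_i^\dagger=\bm 0.
\end{equation}
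Given $\bm X$, the pairs $(\bm Z_i,\Yh_i)$ are independent and each $\bm V_i$ has mean zero. Hence $\bm V_i=\E[\bm Z_i|\bm X,\Yh_{0:N}]$, and the vectors $\bm X,\bm V_0,\ldots,\bm V_N$ are uncorrelated. Therefore
\[
\bar{\bm S}=\E[\bm S|\bm X,\Yh_{0:N}]=\bm X-\sum_i\bm G_i^\dagger\bm V_i
\quad\text{has covariance}\quad
\bm J=\bm I+\sum_i\bm G_i^\dagger\bm B_i\bm G_i.
\]
After a unitary change of basis for $\bm X$, we may assume that $\bm J$ is diagonal.

Let $x_k$, $s_k$ and $\bar s_k$ list the real and imaginary parts of the entries of $\sqrt2\bm X$, $\sqrt2\bm S$ and $\sqrt2\bar{\bm S}$. The $x_k$ are independent $\mathcal N(0,1)$. By (\ref{eq:orth}) and circular symmetry, $\E[s_kx_l]=\delta_{kl}$. So $c_k=\E[s_k^2]$ is positive, and $s_k$ is uncorrelated with
\[
(x_k-s_k/c_k,\ x_{1:k-1},\ \bm Y_{0:N}).
\]
All these variables are jointly Gaussian, so $s_k$ is independent of this triple. It remains so when $\bm Y_{0:N}$ is replaced by $\Yh_{0:N}$. Proposition \ref{prop:scalar} thus applies with $W=(x_{1:k-1},\Yh_{0:N})$. It gives a function $g_k$ of $(\bm X,\Yh_{0:N})$ with $\E[g_k^2]=1$ and
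\[
I(x_k;x_{1:k-1},\Yh_{0:N})\le\log\E[g_ks_k]=\log\E[g_k\bar s_k]\le\tfrac12\log\E[\bar s_k^2],
\]
where the last step is the Cauchy-Schwarz inequality.

Sum over $k$. By the chain rule, the left sides add up to $I(\bm X;\Yh_{0:N})$. On the right, the two moments $\E[\bar s_k^2]$ that come from the $j$th entry of $\bar{\bm S}$ have sum $2J_{jj}$, so their product is at most $J_{jj}^2$. The total is therefore at most $\sum_j\log J_{jj}=\log\det\bm J$.
\end{IEEEproof}

\section{System Model}\label{sec:model}

We use the model of \cite{DS}. A user transmits $\bm X_s\sim\mathcal{CN}(\bm 0,\bm Q)$, and $\mathrm{BS}_i$ receives
\begin{equation}
\bm Y_i=\bm H_i\bm X_s+\bm Z_i,\qquad i=0,\ldots,N.
\end{equation}
The noises $\bm Z_i\sim\mathcal{CN}(\bm 0,\sigma^2\bm I)$, $\sigma^2>0$, are independent of each other and of $\bm X_s$. The matrices $\bm Q\succeq\bm 0$ and $\bm H_i$ are fixed, and may have any size and rank. Decoding takes place at $\mathrm{BS}_0$, which holds $\bm Y_0$ as side information.

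\subsection{Problem Statement}

For a backhaul capacity $0\le\mathrm R<\infty$, the problem is to find
\begin{equation}\label{eq:problem}
\mathcal C=\sup_{\prod_{i=1}^Np(\Yh_i|\bm Y_i)}I(\bm X_s;\bm Y_0,\Yh_{1:N})
\qquad\text{s.t.}\quad I(\bm Y_{1:N};\Yh_{1:N}|\bm Y_0)\le\mathrm R.
\end{equation}
We call the objective the \textit{user's rate}, and the constrained quantity the \textit{backhaul rate}.

A \textit{Gaussian} test channel adds to $\bm Y_i$ an independent $\mathcal{CN}(\bm 0,\bm\Phi_i)$ compression noise. With $\bm A_i=\bm\Phi_i^{-1}$, this is equivalent to observing $\bm A_i^{1/2}\bm Y_i$ in independent $\mathcal{CN}(\bm 0,\bm I)$ noise. As in \cite{DS}, every $\bm A_i\succeq\bm 0$ is allowed: a null direction of $\bm A_i$ has infinite noise and is not forwarded. For $\bm A=(\bm A_1,\ldots,\bm A_N)$, the Gaussian entropy formula gives the user's rate and the backhaul rate as
\begin{align}
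r(\bm A)&=\log\det\Big(\bm I+\frac{\bm Q}{\sigma^2}\bm H_0^\dagger\bm H_0+\bm Q\sum_{i=1}^N\bm H_i^\dagger(\bm I+\sigma^2\bm A_i)^{-1}\bm A_i\bm H_i\Big),\label{eq:r}\\
\rho(\bm A)&=\log\det\big(\bm I+\mathrm{diag}(\bm A_1,\ldots,\bm A_N)\,\bm R_{\bm Y_{1:N}|\bm Y_0}\big).
\end{align}
Since $(\bm I+\sigma^2\bm A_i)^{-1}\bm A_i=(\sigma^2\bm I+\bm\Phi_i)^{-1}$, these are the objective and the constraint of \cite[Theorem 1]{DS}.

\begin{theorem}\label{thm:main}
For any test channels that are feasible in (\ref{eq:problem}), there are Gaussian test channels with the same user's rate and no larger backhaul rate. Moreover, Gaussian test channels attain the supremum:
\begin{equation}\label{eq:main}
\mathcal C=\max_{\bm A_1,\ldots,\bm A_N\succeq\bm 0}r(\bm A)\qquad\text{s.t.}\quad\rho(\bm A)\le\mathrm R.
\end{equation}
\end{theorem}

\begin{IEEEproof}
Given in Appendix \ref{app:main}.
\end{IEEEproof}

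\begin{remark}
Stacking the inputs of several independent Gaussian users into $\bm X_s$ gives the same result for their sum-rate.
\end{remark}

\subsection{A Useful Identity}

The two rates are linked by a standard decomposition. For any test channels,
\begin{align}
I(\bm Y_{1:N};\Yh_{1:N}|\bm Y_0)&=I(\bm X_s,\bm Y_{1:N};\Yh_{1:N}|\bm Y_0)\nonumber\\
&=I(\bm X_s;\Yh_{1:N}|\bm Y_0)+I(\bm Y_{1:N};\Yh_{1:N}|\bm X_s,\bm Y_0)\nonumber\\
&=I(\bm X_s;\bm Y_0,\Yh_{1:N})-I(\bm X_s;\bm Y_0)+\sum_{i=1}^NI(\bm Y_i;\Yh_i|\bm X_s).\label{eq:split}
\end{align}
The first line holds because $\Yh_{1:N}$ is generated from $\bm Y_{1:N}$ alone. The other two use the chain rule, and the fact that $\bm Y_0$ and the pairs $(\bm Y_i,\Yh_i)$ are independent given $\bm X_s$. For Gaussian test channels, (\ref{eq:split}) reads
\begin{equation}\label{eq:splitG}
\rho(\bm A)=r(\bm A)-I(\bm X_s;\bm Y_0)+\sum_{i=1}^N\log\det(\bm I+\sigma^2\bm A_i).
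\end{equation}

\section{The Case of Two Base Stations}\label{sec:two}

For $N=1$, problem (\ref{eq:main}) has a closed-form solution. Given $\lambda>0$ and a matrix $\bm K\succeq\sigma^2\bm I$ with eigen-decomposition $\bm K=\bm U\mathrm{diag}(\kappa_j)\bm U^\dagger$, define
\begin{equation}\label{eq:eta}
\bm\Gamma_\lambda(\bm K)=\bm U\mathrm{diag}(\eta_j)\bm U^\dagger,\qquad
\eta_j=\Big[\frac1\lambda\Big(\frac1{\sigma^2}-\frac1{\kappa_j}\Big)-\frac1{\sigma^2}\Big]^+.
\end{equation}
The next statement is \cite[Theorem 2]{DS}.

\begin{theorem}\label{thm:two}
Let $N=1$ and
\[
\bm K=\bm R_{\bm Y_1|\bm Y_0}=\bm H_1\Big(\bm I+\frac{\bm Q}{\sigma^2}\bm H_0^\dagger\bm H_0\Big)^{-1}\bm Q\bm H_1^\dagger+\sigma^2\bm I.
\]
If $\bm K\ne\sigma^2\bm I$, there is $\lambda>0$ with $\sum_j\log(1+\eta_j\kappa_j)=\mathrm R$. For any such $\lambda$, the Gaussian test channel with $\bm A_1^*=\bm\Gamma_\lambda(\bm K)$ solves (\ref{eq:problem}).
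\end{theorem}

\begin{IEEEproof}
Given in Appendix \ref{app:water}.
\end{IEEEproof}

\begin{remark}
If $\bm K=\sigma^2\bm I$, then $r$ is constant by (\ref{eq:splitG}), and $\bm A_1=\bm 0$ is optimal.
\end{remark}

\section{The Case of Multiple Base Stations}\label{sec:many}

For $N>1$, the algorithm of \cite{DS} maximizes the Lagrangian
\begin{equation}
\mathcal L(\bm A,\lambda)=r(\bm A)-\lambda\big(\rho(\bm A)-\mathrm R\big)
\end{equation}
over one $\bm A_n$ at a time. Each step has the same form as the two-BS solution \cite[Theorem 3]{DS}.

\begin{theorem}\label{thm:many}
Fix $\lambda>0$ and $\bm A_i\succeq\bm 0$ for $i\ne n$, and let
\[
\bm K_n=\bm R_{\bm Y_n|\bm Y_0,\Yh_n^c}
=\bm H_n\Big(\bm I+\frac{\bm Q}{\sigma^2}\bm H_0^\dagger\bm H_0+\bm Q\sum_{i\ne0,n}\bm H_i^\dagger(\bm I+\sigma^2\bm A_i)^{-1}\bm A_i\bm H_i\Big)^{-1}\bm Q\bm H_n^\dagger+\sigma^2\bm I.
\]
Then $\bm\Gamma_\lambda(\bm K_n)$ is the unique maximizer of $\mathcal L$ over $\bm A_n\succeq\bm 0$.
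\end{theorem}

\begin{IEEEproof}
Given in Appendix \ref{app:water}.
\end{IEEEproof}

\section{Conclusions}

We proved from first principles that Gaussian compression is optimal for the backhaul-constrained uplink with a Gaussian input. The only analytic step is one-dimensional. The number of BSs enters through an orthogonality relation, and the number of antennas through the chain rule. The matrices $\bm B_i$ of that proof also reduce the design of the compression noise to Hadamard's inequality.

\appendices

\section{Proof of Theorem \ref{thm:main}}\label{app:main}

Write $\bm X_s=\bm Q^{1/2}\bm X$ with $\bm X\sim\mathcal{CN}(\bm 0,\bm I)$. The observations depend on $\bm X$ only through $\bm X_s$, so the two are interchangeable in the mutual informations below.

Take any feasible test channels. Apply Proposition \ref{prop:vector} to the observations $\bm Y_i/\sigma$, with $\bm G_i=\bm H_i\bm Q^{1/2}/\sigma$ and $\Yh_0=\bm Y_0$. For $i\ge1$, identity (\ref{eq:split}) gives $I(\bm Y_i;\Yh_i|\bm X_s)\le\mathrm R$, so $\bm B_i\prec\bm I$ by (\ref{eq:cost}). For $0\le t\le1$ we can thus define $\bm A_i(t)\succeq\bm 0$ by
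\[
\bm I+\sigma^2\bm A_i(t)=(\bm I-t\bm B_i)^{-1}.
\]
Then $(\bm I+\sigma^2\bm A_i(t))^{-1}\bm A_i(t)=t\bm B_i/\sigma^2$, and (\ref{eq:r}) becomes
\[
r(\bm A(t))=\log\det\Big(\bm I+\bm G_0^\dagger\bm G_0+t\sum_{i=1}^N\bm G_i^\dagger\bm B_i\bm G_i\Big).
\]
By (\ref{eq:gain}) and $\bm B_0\preceq\bm I$,
\[
r(\bm A(0))=I(\bm X_s;\bm Y_0)\le I(\bm X_s;\bm Y_0,\Yh_{1:N})\le r(\bm A(1)).
\]
By continuity, some $t\in[0,1]$ satisfies $r(\bm A(t))=I(\bm X_s;\bm Y_0,\Yh_{1:N})$. For this $t$, (\ref{eq:cost}) gives
\[
\log\det(\bm I+\sigma^2\bm A_i(t))=-\log\det(\bm I-t\bm B_i)\le-\log\det(\bm I-\bm B_i)\le I(\bm Y_i;\Yh_i|\bm X_s).
\]
Comparing (\ref{eq:splitG}) with (\ref{eq:split}) term by term, we obtain $\rho(\bm A(t))\le I(\bm Y_{1:N};\Yh_{1:N}|\bm Y_0)$. This proves the first claim.

The feasible set of (\ref{eq:main}) is closed and contains $\bm 0$. It is bounded, because (\ref{eq:splitG}) forces $\log\det(\bm I+\sigma^2\bm A_i)\le\mathrm R$ for each $i$. The continuous function $r$ therefore attains its maximum on it. By the first claim, that maximum is $\mathcal C$.

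\section{Proof of Theorems \ref{thm:two} and \ref{thm:many}}\label{app:water}

We use Hadamard's inequality \cite{CT}: if $\bm M\succ\bm 0$, then $\det\bm M\le\prod_jM_{jj}$, with equality exactly when $\bm M$ is diagonal.

\begin{lemma}\label{lem:water}
For $\bm K\succeq\sigma^2\bm I$ and $\lambda>0$, the matrix $\bm\Gamma_\lambda(\bm K)$ is the unique maximizer over $\bm P\succeq\bm 0$ of
\[
\ell(\bm P)=(1-\lambda)\log\det(\bm I+\bm P\bm K)-\log\det(\bm I+\sigma^2\bm P).
\]
\end{lemma}

\begin{IEEEproof}
If $\lambda\ge1$, then $\bm\Gamma_\lambda(\bm K)=\bm 0$, and $\ell(\bm P)<0=\ell(\bm 0)$ for $\bm P\ne\bm 0$.

Let $\lambda<1$. Work in an eigenbasis of $\bm K$, so that $\bm K=\sigma^2(\bm I+\bm D)$ with $\bm D=\mathrm{diag}(d_j)\succeq\bm 0$. The substitution $\bm I+\sigma^2\bm P=(\bm I-\bm B)^{-1}$ is a bijection between $\bm P\succeq\bm 0$ and $\bm 0\preceq\bm B\prec\bm I$. It gives $\bm I+\bm P\bm K=(\bm I-\bm B)^{-1}(\bm I+\bm B\bm D)$, and hence
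\begin{align*}
\ell(\bm P)&=(1-\lambda)\log\det(\bm I+\bm D^{1/2}\bm B\bm D^{1/2})+\lambda\log\det(\bm I-\bm B)\\
&\le\sum_j\big[(1-\lambda)\log(1+d_jB_{jj})+\lambda\log(1-B_{jj})\big],
\end{align*}
with equality exactly when $\bm B$ is diagonal. The derivative of the $j$th term has the sign of $(1-\lambda)d_j-\lambda-d_jB_{jj}$. Its unique maximizer on $[0,1)$ is thus $B_{jj}=[1-\lambda-\lambda/d_j]^+$, read as $0$ when $d_j=0$. Undoing the substitution, with $\kappa_j=\sigma^2(1+d_j)$, gives $P_{jj}=\eta_j$ as in (\ref{eq:eta}).
\end{IEEEproof}

\subsection{Proof of Theorem \ref{thm:many}}

By (\ref{eq:splitG}),
\[
\mathcal L(\bm A,\lambda)=I(\bm X_s;\bm Y_0)+\lambda\mathrm R+(1-\lambda)\rho(\bm A)-\sum_{i=1}^N\log\det(\bm I+\sigma^2\bm A_i).
\]
The chain rule gives $\rho(\bm A)=I(\bm Y_{1:N};\Yh_n^c|\bm Y_0)+\log\det(\bm I+\bm A_n\bm K_n)$. Neither the first term nor $\bm K_n$ depends on $\bm A_n$. As a function of $\bm A_n$, the Lagrangian is therefore a constant plus $\ell(\bm A_n)$ with $\bm K=\bm K_n$, and Lemma \ref{lem:water} applies. This argument also covers $N=1$.

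\subsection{Proof of Theorem \ref{thm:two}}

The sum $\sum_j\log(1+\eta_j\kappa_j)$ is continuous in $\lambda>0$ and vanishes at $\lambda=1$. It tends to infinity as $\lambda\to0$, because some $\kappa_j>\sigma^2$. So it equals $\mathrm R$ for some $\lambda$, and then $\rho(\bm A_1^*)=\mathrm R$. By Theorem \ref{thm:many} with $N=1$, every feasible $\bm A_1$ satisfies
\[
r(\bm A_1)\le\mathcal L(\bm A_1,\lambda)\le\mathcal L(\bm A_1^*,\lambda)=r(\bm A_1^*).
\]
Hence $\bm A_1^*$ solves (\ref{eq:main}), and by Theorem \ref{thm:main} it solves (\ref{eq:problem}).

\end{document}
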